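# A three-colour proof that laminar trees are MSO-transducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell, Guillon, Kanté, Kim and Köhler proved that the tree of a laminar set system can be produced by a transduction in monadic second-order logic (MSO) with a parity predicate. They deduced the same for modular, split and bi-join decompositions. Campbell and Köhler later removed the parity predicate. We give a short, self-contained proof of the stronger, counting-free theorem. Colour the nodes with three colours so that the children of each inner node carry exactly the two other colours. Then every node is the lowest node of its colour above some leaf, and the colours of all nodes are MSO-definable from the colours of the leaves.

## 1. The theorem

A *set system* $(U,\mathcal S)$ consists of a finite nonempty set $U$ and a family $\mathcal S$ of nonempty subsets of $U$ that contains $U$ and all singletons. Two sets *overlap* if they are neither disjoint nor nested. The system is *laminar* if no two members overlap.

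We call the members of a laminar system *nodes*. The singletons are *leaves*, and the other nodes are *inner*. Ordered by inclusion, the nodes form the *laminar tree*, in which we identify the leaf $\{x\}$ with $x$. The *children* of a node are the maximal nodes properly contained in it. The children of an inner node partition it, so there are at least two of them.

We use the logical framework of [4]. Structures may have predicates on sets. A set system is given by a predicate $\mathsf{SET}$ that holds exactly for its members, and $U$ may be a proper subset of the universe. The notions of node, leaf and child are MSO-definable directly from the definitions above.

An *MSO-transduction* is a finite composition of the following operations:

- guess a set of elements;
- add a fixed number of copies of each element, with relations linking each element to its copies;
- discard the structure unless it satisfies a given MSO sentence;
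- restrict the universe to an MSO-definable set;
- define the output relations by MSO formulas.

A *$\mathrm{C_2MSO}$-transduction* may also use the predicate "$|X|$ is even". A transduction is an *overlay* if it keeps all input elements and leaves all input relations and predicates unchanged.

**Theorem 1.** *Let $\Sigma$ be a vocabulary that contains $\mathsf{SET}$ but not $\mathsf{ancestor}$. There is an overlay MSO-transduction $\tau$ with the following property. Let $\mathbb A$ be a $\Sigma$-structure in which $\mathsf{SET}$ describes a laminar set system $(U,\mathcal S)$. Then $\tau(\mathbb A)$ is nonempty. Every output consists of $\mathbb A$, one new element for each inner node, and a relation $\mathsf{ancestor}$ that makes $U$ and the new elements the laminar tree of $(U,\mathcal S)$.*

With $\mathrm{C_2MSO}$ in place of MSO, this is the main theorem of Campbell, Guillon, Kanté, Kim and Köhler [4, Theorem 3.1]. The difficulty is that nodes are sets in the input but must be elements in the output. Each inner node has to be named, definably, by one of boundedly many copies of a leaf.

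## 2. Previous proofs and what is new

Courcelle [6, 7] constructed the tree using an auxiliary linear order on $U$. Three constructions avoid the order.

- **Counting modulo 3.** Bojańczyk [1] uses sums of leaf weights modulo 3 to single out children. A node is named by the leaf reached by taking its left child and then right children repeatedly. See also Bojańczyk and Ohlmann [2] and Courcelle [8].
- **Counting modulo 2.** The proof in [4] splits the inner nodes into four "thin" classes. It represents the nodes of each class by disjoint leaf-to-leaf paths, and recovers the paths from their ends by a parity analysis. This takes eight lemmas.
- **No counting.** Campbell and Köhler [3] proved the MSO version, which is the strongest known form. They split the inner nodes into sixteen thin classes, using depth modulo 4 and conditions on siblings and on siblings of parents. In each class they build pairwise disjoint representative subtrees. They then characterise the leaf set of each subtree inside the union of all these leaf sets. Their theorem is an ingredient of Siebertz's recent transduction of clique expressions [11].

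**What is new is the proof.** It uses one 3-colouring of the nodes, both to name the nodes and to make the names definable. Two things account for the saving.

First, the colouring need not single out any child. To name the nodes, it is enough that no inner node has all its children of the same colour.

Second, the proofs in [3, 4] store their paths or subtrees in the guessed sets. These objects must therefore be made disjoint and later separated again. We store the leaf colours instead. A subtree certifying the colour of a node is quantified inside the formula, so certificates for different nodes may intersect freely. The depth classes, the disjointness argument and the separation argument all disappear.

Section 3 is the whole proof of Theorem 1 and uses no outside result. Section 4 shows that if parity is allowed, as in [4], the only substantial lemma can be dropped too. Section 5 derives the decomposition results of [4].

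**Borrowed ideas.** Naming inner nodes by leaves goes back to Courcelle [6]. Choosing labels from the root down so that they can be recomputed from the leaves is Bojańczyk's idea [1]. Recovering a node as the lowest ancestor of a leaf within a class appears in [4]. Encoding by its leaves a subtree that alternately takes one child and all children is due to Campbell and Köhler [3]. Property (b) below is the classical recursion for the losing positions of a game, or the kernel of an acyclic digraph [10], and our certificates are strategies in that game.

## 3. Proof of Theorem 1

Colour the nodes with $1,2,3$ from the root down. Give the root any colour. Once an inner node is coloured, colour its children with the two other colours, using both. This is possible because it has at least two children.

For every colour $i$ and every inner node $Y$:

> **(a)** $Y$ has a child whose colour is not $i$.
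>
> **(b)** $Y$ has colour $i$ if and only if none of its children has colour $i$.

Property (a) provides the names.

**Lemma 2.** *For every node $X$ of colour $i$ there is an $x\in X$ such that $X$ is the smallest node of colour $i$ containing $x$.*

*Proof.* By (a), we can walk down from $X$ to a leaf $\{x\}$, always moving to a child whose colour is not $i$. The nodes visited after $X$ are exactly the smaller nodes containing $x$. ∎

Property (b) makes the names definable. Let $A_i\subseteq U$ be the set of leaves of colour $i$.

**Lemma 3.** *There is an MSO formula $\kappa(X,A)$, independent of the set system and the colouring, such that $\kappa(X,A_i)$ holds if and only if $X$ is a node of colour $i$.*

*Proof.* Given sets $A$ and $W$, call a leaf *full* if it belongs to $A$, and call an inner node *full* if all its children meet $W$. Let $\kappa(X,A)$ say that $X$ is a node and that there is a set $W$ such that $X$ meets $W$, $X$ is full, and

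> **(∗)** for every node $Y\subseteq X$ and every child $Z$ of $Y$ that meets $W$, exactly one of $Y$ and $Z$ is full.

This is an MSO formula. Take $A=A_i$.

*Suppose that $W$ witnesses $\kappa(X,A_i)$.* We show by induction on $|Y|$ that a node $Y\subseteq X$ meeting $W$ is full if and only if it has colour $i$. For leaves this is the definition. Let $Y$ be inner.

- If $Y$ is full, then all its children meet $W$. By (∗) none of them is full, so by induction none has colour $i$. By (b), $Y$ has colour $i$.
- If $Y$ is not full, take a child that meets $W$. By (∗) this child is full, so by induction it has colour $i$. By (b), $Y$ does not have colour $i$.

Taking $Y=X$ shows that $X$ has colour $i$.

*Conversely, suppose that $X$ has colour $i$.* Mark $X$ and continue downwards:

- at a marked inner node of colour $i$, mark all children;
- at any other marked inner node, mark exactly one child, chosen of colour $i$.

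By (b), the second choice is possible, and exactly one of a marked node and a marked child of it has colour $i$.

Let $W$ be the set of marked leaves. Every marked inner node has a marked child, and every marked node other than $X$ has a marked parent. Hence a node $Y\subseteq X$ meets $W$ if and only if it is marked. It follows that a marked node is full if and only if it has colour $i$. For leaves this is the definition, and for inner nodes it holds because they have at least two children. So $X$ meets $W$, $X$ is full, and (∗) holds. ∎

**The transduction** has four steps.

1. Guess sets $A_1,A_2,A_3$.
2. Add three copies $(x,1),(x,2),(x,3)$ of each element $x$. For $x\in U$, put $N(x)=\{x\}$, and let $N(x,i)$ be the smallest node $X$ with $x\in X$ and $\kappa(X,A_i)$, if there is one. Then $N$ is an MSO-definable partial map from elements to nodes.
3. Guess a set $R$. Discard the structure unless $R$ consists of copies and $N$ restricts to a bijection from $R$ onto the set of inner nodes. This is an MSO condition.
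4. Let $\mathsf{ancestor}(p,q)$ hold exactly when $p,q\in U\cup R$ and $N(p)\supseteq N(q)$. Delete the copies outside $R$ and forget the auxiliary relations.

No input element or relation is changed, so this is an overlay.

Every output is correct. Whatever was guessed, the test in step 3 makes $N$ a bijection from $U\cup R$ onto $\mathcal S$. Step 4 transfers the inclusion order along this bijection.

There is at least one output. Guess the leaf colours of the colouring above. For each inner node $X$, of colour $i$ say, choose one $x$ as in Lemma 2 and put $(x,i)$ into $R$. By Lemma 3, $N(x,i)=X$, so the test in step 3 succeeds. This proves Theorem 1. ∎

**Example.** In this tree each node is followed by its colour.

```
              U:1
            /     \
         P:2       V:3
        /   \     /   \
      Q:1   c:3  d:1  e:2
     /   \
   a:2   b:3
```

Here $A_1=\{d\}$, and $W=\{a,b,d\}$ certifies that the root has colour 1. Among the nodes meeting $W$, the full ones are $U,Q,d$, and the others are $P,V,a,b$. The root can be named $(c,1)$.

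## 4. A shortcut when parity is allowed

For the $\mathrm{C_2MSO}$ statement of [4], the following argument replaces Lemma 3. It combines Bojańczyk's additive weights with the usual identification, familiar from 3-edge-colourings, of three colours with the nonzero vectors of $\mathbb F_2^2$. Each of these vectors is the sum of the other two.

Colour from the root down. If a node of colour $c$ has $k\ge2$ children, start with the list $(c)$ and, $k-1$ times, replace one entry by the two other colours. Give the resulting $k$ colours to the children. The last replacement leaves two different entries, so (a) and Lemma 2 hold.

The colours of the children sum to $c$, so the colour of every node is the sum of the colours of its leaves. Let $B_j$ be the set of leaves whose colour has $j$-th coordinate 1. Then the colour of a node $X$ is
$$\bigl(|X\cap B_1| \bmod 2,\ \ |X\cap B_2| \bmod 2\bigr).$$
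Run the same transduction, guessing $B_1,B_2$ in step 1 and using this colour test in place of $\kappa$. ∎

## 5. The graph decompositions

For completeness we derive the remaining items of [4, Theorems 1.1 and 1.2], without counting. These deductions follow [4], and the counting-free statements appear in [3].

**Corollary 4.** *For each task below there is an MSO-transduction that has at least one output, and only correct outputs, on every input of the stated kind.*

1. *From a weakly-partitive set system, produce its weakly-partitive tree.*
2. *From a directed graph, produce its modular decomposition. From a directed cograph, produce its cotree.*
3. *From a weakly-bipartitive system, produce its weakly-bipartitive tree.*
4. *From a strongly connected directed graph, produce its split decomposition.*
5. *From a connected undirected graph, produce its bi-join decomposition (skeleton graph).*

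*Proof.* We recall each object as we construct it. After Theorem 1 has been applied, the input is still present and the set $L(t)$ of leaves below a node $t$ is definable. By retaining the copy relations, we also get a definable element $r(t)\in L(t)$: put $r(x,i)=x$ and $r(x)=x$.

**(1)** A member of a set system $(U,\mathcal F)$ is *strong* if it overlaps no member. The strong members form an MSO-definable laminar system, so Theorem 1 produces their tree.

The system is *weakly partitive* if it contains the union, the intersection and both differences of any two overlapping members. The weakly-partitive tree is defined through the following classical theorem ([5]; see [4, Theorem 4.2]). At each inner node, the nonempty sets $C$ of children with $\bigcup_{t\in C}L(t)\in\mathcal F$ are one of:

- all nonempty sets of children (a *degenerate* node);
- only the singletons and the set of all children (a *prime* node);
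- exactly the intervals of some linear order (a *linear* node).

Nodes with two children count as degenerate. The weakly-partitive tree records these labels and the betweenness relation of each order.

The first two labels are MSO conditions as stated, and the remaining inner nodes are linear. For distinct children $x,y,z$ of a linear node, $y$ lies between $x$ and $z$ exactly when every such $C$ containing $x$ and $z$ contains $y$. This is also an MSO condition.

**(2)** A *module* of $G$ is a nonempty vertex set $M$ such that each vertex outside $M$ has edges to all or none of $M$, and from all or none of $M$. This is an MSO condition, so we obtain the tree of strong modules as in (1).

The modular decomposition adds the relation "$G$ has an edge from $L(s)$ to $L(t)$" on distinct siblings $s,t$. The cotree records whether this relation is complete, empty or a linear order on the children of each inner node, and records the order in the last case. All of this is definable.

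**(3)** Let $\mathcal B$ be a family of bipartitions of $U$ into nonempty sides, containing all those with a singleton side, where $|U|\ge2$. Two bipartitions *overlap* if all four intersections of their sides are nonempty. A member is *strong* if it overlaps no member.

Guess $a\in U$, and take the side avoiding $a$ of each strong bipartition. The complements of two such sides meet in $a$, so the sides are disjoint or nested. They therefore form a definable laminar system on $U\setminus\{a\}$. Apply Theorem 1 and attach $a$ as the parent of the root. The edges of the resulting tree correspond bijectively to the strong bipartitions, so its underlying undirected tree is the required one.

For adjacent nodes $u,v$, let $L(u,v)$ be the set of elements of $U$ on the $v$-side of the edge $uv$. It has a definable *distinguished element*, namely $r(v)$ if $v$ is a child of $u$, and $a$ otherwise.

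The family $\mathcal B$ is *weakly bipartitive* if, for any two overlapping members, each of the four intersections is a side of a member. In that case the following holds ([9, Theorem 3]; see [4, Theorem 5.3]). At each inner node $u$, the sets $C$ of neighbours for which $\bigcup_{v\in C}L(u,v)$ is a side of a member are one of:

- all nonempty proper sets of neighbours (*degenerate*);
- only the singletons and their complements (*prime*);
- exactly the nonempty proper arcs of some cyclic order (*linear*).

Nodes of degree three count as degenerate. The weakly-bipartitive tree records these labels and which chords of each cyclic order cross. The labels are definable as in (1). For four distinct neighbours of a linear node, the chords $v_1v_3$ and $v_2v_4$ cross exactly when no such $C$ contains $v_1,v_3$ and avoids $v_2,v_4$.

In the last two items we assume that $G$ has at least two vertices, the other case being trivial.

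**(4)** A bipartition $\{X,Y\}$ of $V(G)$ is a *split* if the edges from $X$ to $Y$ form a Cartesian product, and so do those from $Y$ to $X$. This is an MSO condition, so the construction in (3) gives the tree of strong splits.

The split decomposition has one marker for each ordered pair $(u,v)$ of adjacent nodes. One relation joins $(u,v)$ to $(v,u)$. The other leads from $(u,v)$ to $(u,w)$, for $v\ne w$, when $G$ has an edge from $L(u,v)$ to $L(u,w)$. A tree edge is determined by its lower end, so two copies of the nodes supply the markers. Both relations are then definable.

**(5)** A bipartition $\{X,Y\}$ is a *bi-join* if, for some $X'\subseteq X$ and $Y'\subseteq Y$, the edges between its sides are exactly
$$(X'\times Y')\ \cup\ \bigl((X\setminus X')\times(Y\setminus Y')\bigr).$$
Again (3) gives the tree of strong bi-joins. Each $L(u,v)$ falls into at most two classes of vertices with the same neighbours outside $L(u,v)$.

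The skeleton graph has a vertex $(u,v,C)$ for each inner node $u$, neighbour $v$, and class $C$ of $L(u,v)$. Its three edge relations join $(u,v,C)$ to:

- $(u,w,D)$, when $w\ne v$ and $G$ has an edge between $C$ and $D$;
- $(v,u,D)$, when $v$ is inner and $G$ has an edge between $C$ and $D$;
- $(u,v,D)$, when $v$ is inner and $D\ne C$.

Such a vertex is specified by the lower end of the edge $uv$, the direction of $(u,v)$, and whether $C$ contains the distinguished element of $L(u,v)$. So four copies of the nodes supply the vertices, and the vertex set and all three relations are definable. ∎
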